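\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\hF}{\widehat{\mathcal{F}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dist}{\operatorname{dist}}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}

\title{On the long-time behaviour of the 2D incompressible Euler equations with sources and sinks}
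\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the two dimensional Euler system in a bounded domain with finitely many sources and sinks, which may be holes or points. We show that for generic steady boundary data, and for a large class of unsteady data, no vortex can be trapped. For every weak solution with vorticity in $L^p$, $p>1$, the fluid is asymptotically renewed within an explicit finite time. No smallness or symmetry is assumed. When there is one sink we compute the asymptotic flow, which depends on the initial datum only through its circulations. The convergence is strong if the entering vorticity is uniform, and holds on average over unit time intervals otherwise. For one source and one sink in a container, with constant non-zero entering vorticity, every solution with bounded vorticity converges at the rate $\exp(-ct^2)$.
\end{abstract}

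\section*{Introduction}

The subject of this paper is the behaviour, as $t\to+\infty$, of a planar ideal fluid which is fed by sources and drained by sinks. The fluid occupies $\calF=\Omega\setminus(\calS^1\cup\dots\cup\calS^N)$, where each $\calS^i$ is a hole or a point, and it solves
\begin{align}
\partial_t v+v\cdot\nabla v+\nabla p&=0, \quad \div v=0 &&\text{in }\calF,\nonumber\\
v\cdot n&=g &&\text{on the boundary curves},\label{euler}\\
\curl v&=\omega^+ &&\text{on the sources}.\nonumber
\end{align}
At a point, the total flux is prescribed in place of $g$. The model with holes is due to Judovi\v{c} \cite{Jud}. Weak solutions with $L^p$ vorticity were constructed in \cite{BS}, and uniqueness for bounded vorticity was proved in \cite{NS}. Bravin \cite{B} treated moving holes and obtained the system with source and sink points as a limit. These works solve \eqref{euler} on every finite time interval. They leave open whether the initial vortices are eventually carried away, and what the flow becomes.

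For channels, Morgulis and Yudovich \cite{MY} gave conditions for the linear asymptotic stability of steady flows without stagnation points, and Morgulis \cite{M1} gave a condition for nonlinear stability. With large data, vortices can be trapped in a channel and can oscillate there \cite{GMV}. The closest earlier work seems to be the note \cite{M2}, on the long-time behaviour of flows through an annular domain. We know it only from its abstract, and we claim no priority for annular domains. Without sources, nonlinear relaxation is known near special steady states \cite{BM,IJ,GL} and for scale-invariant solutions \cite{EMS}. For general large data we refer to the conjectures of \v{S}ver\'ak, Shnirelman and Yudovich discussed in \cite{DE}.

We show that the large data problem can be solved when at least one source injects a non-zero net amount of vorticity.
\begin{itemize}
\item For any number of sources, sinks and obstacles, and for non-resonant fluxes, every solution washes out its initial vorticity (Theorem \ref{th:wash}).
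\item With one sink, every solution approaches an explicit flow. Its vorticity is given by a ``first in, first out'' rule, and it is piecewise constant if the data are steady (Theorem \ref{th:profile}).
\item With one source and one sink in a container, as in \cite{B}, constant entering vorticity and bounded initial vorticity, the convergence has Gaussian rate in time (Theorem \ref{th:gauss}).
\end{itemize}
The domain is fixed throughout. For non-uniform entering vorticity we obtain no rate, and if there are also several sinks we do not identify the limit.

Two classical ideas are used. Lemma \ref{lem:damp} is a version of the RAGE theorem, which was applied to fluids in \cite{CKRZ,LX}. The reduction of a fast planar flow to its graph of streamlines is the averaging principle of Freidlin and Wentzell \cite[Chapter 8]{FW}. Here there is no diffusion, and the perturbation of the fast flow is itself an unknown, which is rough and varies on the fast time scale.

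\section{Formal derivation of the long-time dynamics}

Consider one source and one sink with steady data. Suppose that in unit time the source emits an area $\mu$ of fluid and an amount $j\neq0$ of vorticity. By Kelvin's law the circulation around the source is $-jt+O(1)$, while the vorticity stays bounded in $L^p$. Hence
\[
v=-jt\,\nabla^\perp\psi+w,\qquad w=O(1),
\]
where $\psi$ is a fixed harmonic function. Almost all streamlines of $\psi$ are closed curves which separate the source from the sink. A harmonic flow in the plane cannot have the same period on all nearby streamlines. The vorticity is therefore sheared more and more strongly, and in a weak sense it becomes constant on streamlines. Label each streamline by the area $A$ of fluid which lies on the side of the source. The flux of $w$ through it is $\mu$, so we expect
\[
\partial_t\omega+\mu\,\partial_A\omega=0\quad\text{for }0<A<|\calF|,\qquad \omega|_{A=0}=j/\mu .
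\]
This equation is linear, and it forgets its initial datum in time $|\calF|/\mu$. With several sources and sinks the interval is replaced by a tree, and the streams mix where its edges merge.

\section{Definition of solution and main results}

\subsection{Assumptions on the fluid domain}

Let $\Omega\subset\bbR^2$ be bounded and simply connected, with $C^\infty$ boundary, and let $\calS^0=\bbR^2\setminus\Omega$. Let $\calS^1,\dots,\calS^N$ be disjoint compact subsets of $\Omega$. Each is either a point $x_i$ or a hole, that is, the closure of a smooth simply connected domain. We denote by $\hF$ the smooth domain obtained by adding the points $x_i$ back to $\calF$, and by $n$ its outward normal.

The set $\{0,\dots,N\}$ is partitioned into sources $I^+\neq\emptyset$, sinks $I^-\neq\emptyset$ and walls $I^0$. Every point is a source or a sink.

\subsection{Boundary data and definition of weak solution}

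Let $g\in L^\infty(\bbR^+;C^2(\partial\hF))$, with $g\leq0$ on sources, $g\geq0$ on sinks and $g=0$ on walls. The flux supplied by $\calS^i$ is $\mu_i(t)=-\oint_{\partial\calS^i}g$. If $\calS^i$ is a point, $\mu_i\in L^\infty(\bbR^+)$ is given, positive for a source and negative for a sink. We require $\sum_i\mu_i=0$.

The entering vorticity $\omega^+$ is a bounded measurable function on $\bbR^+\times\bigcup_{i\in I^+}\partial\calS^i$, and $K=\|\omega^+\|_\infty$. For a continuous function $\beta$ and $i\in I^+$ we put
\[
\langle\beta\rangle_i(t)=\frac1{\mu_i(t)}\oint_{\partial\calS^i}\beta(\omega^+)|g|,
\qquad\text{or}\qquad
\langle\beta\rangle_i(t)=\beta(\omega^+(t,x_i))\ \text{ for a point}.
\]
The vorticity flux of the source is $j_i=\mu_i\langle\mathrm{id}\rangle_i$. The data are called \emph{steady} if they do not depend on $t$ and $g$ is smooth. We make two standing assumptions.
\begin{itemize}
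\item[(H1)] There is $m>0$ such that, for each non-empty proper subset $U$ of $I^+\cup I^-$, either $\sum_{i\in U}\mu_i\geq m$ for a.e.\ $t$ or $\sum_{i\in U}\mu_i\leq-m$ for a.e.\ $t$.
\item[(H2)] For at least one source, $|\int_0^tj_i|\to\infty$ as $t\to\infty$.
\end{itemize}
For steady data both conditions are open and dense. For such data (H1) is automatic if there is only one source or only one sink and none of their fluxes vanishes.

We now solve the Div-Curl system. Circulations are counterclockwise and $\nabla^\perp=(-\partial_2,\partial_1)$. Let $v_g$ be the gradient field with divergence $\sum_{\text{points}}\mu_i\delta_{x_i}$ and normal trace $g$. For $1<p<\infty$ let $\calK:L^p(\calF)\to W^{1,p}(\hF)$ be the bounded operator which gives the divergence free tangent field with prescribed curl and zero circulation around each hole. For $1\leq i\leq N$ let $\psi_i$ be harmonic in $\calF$, zero on $\partial\Omega$, constant on the boundary of each hole, and such that $\nabla^\perp\psi_i$ has circulation $\delta_{ik}$ around $\calS^k$, $k\geq1$. At a point $x_k$ this means that $\psi_i-\frac{\delta_{ik}}{2\pi}\log|x-x_k|$ is smooth. We put $\psi_0=0$. The velocity with vorticity $\omega$ and circulations $\calC=(\calC_1,\dots,\calC_N)$ is
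\begin{equation}\label{vel}
v=v_g+\calK[\omega]+\sum_{i=1}^N\calC_i\nabla^\perp\psi_i .
\end{equation}
We also set $\calC_0=-\int_\calF\omega-\sum_{i\geq1}\calC_i$, which is minus the circulation along $\partial\Omega$.

A bounded function $\rho\in C([t_0,t_1];L^1(\calF))$ is said to be \emph{transported} if $\partial_t\rho+\div(\rho v)=0$ in the sense of distributions in $(t_0,t_1)\times\calF$. The field $v$ is divergence free and locally in $W^{1,p}$. So by \cite{DPL} the continuity in time is no restriction, and products of transported functions are transported. The next lemma, proved in Appendix \ref{app}, replaces the trace theory of \cite{Boyer} and covers holes and points together.

\begin{lemma}\label{lem:flux}
Let $v$ be given by \eqref{vel}, with $\omega\in L^\infty(t_0,t_1;L^p)$ and $\calC$ bounded. For each transported $\rho$ there are unique $J_i[\rho]\in L^\infty(t_0,t_1)$, $0\leq i\leq N$, such that
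\begin{equation}\label{weak}
\frac{d}{dt}\int_\calF\rho\zeta=\int_\calF\rho\,(\partial_t\zeta+v\cdot\nabla\zeta)+\sum_{i=0}^NJ_i[\rho]\,\zeta_i
\end{equation}
for every Lipschitz function $\zeta(t,x)$ which equals some $\zeta_i(t)$ in a fixed neighbourhood of each $\calS^i$. The maps $J_i$ are linear, $J_i[1]=\mu_i$, and $J_i=0$ on walls. If $\rho\geq0$, then $J_i[\rho]\geq0$ on sources and $J_i[\rho]\leq0$ on sinks.
\end{lemma}

In particular $|J_i[\rho]|\leq|J_i[|\rho|]|\leq|\mu_i|\,\|\rho\|_\infty$. We write $[s]_k=\max(-k,\min(s,k))$.

\begin{definition}\label{def:sol}
Let $1<p<\infty$. A weak solution is a pair $\omega\in C(\bbR^+;L^1(\calF))\cap L^\infty_{loc}(\bbR^+;L^p(\calF))$, $\calC\in C(\bbR^+;\bbR^N)$ such that, with $v$ given by \eqref{vel}:
\begin{itemize}
\item for every bounded continuous $\beta$, the function $\beta(\omega)$ is transported and $J_i[\beta(\omega)]=\mu_i\langle\beta\rangle_i$ for $i\in I^+$;
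\item Kelvin's law holds for $1\leq i\leq N$:
\begin{equation}\label{kelvin}
\calC_i(t)=\calC_i(0)-\lim_{k\to\infty}\int_0^tJ_i\big[[\omega]_k\big].
\end{equation}
\end{itemize}
We write $\omega^{in}=\omega(0)$.
\end{definition}

Taking $\zeta=1$ shows that \eqref{kelvin} also holds for $i=0$. Thus $\calC_i$ is constant on walls and equals $\calC_i(0)-\int_0^tj_i$ on sources.

\begin{remark}\normalfont
Our results concern all weak solutions, so uniqueness is not needed. For holes, the renormalized solutions of \cite{BS,B} satisfy Definition \ref{def:sol}, up to sign conventions.

For a fixed source point and a fixed sink point, the solutions of \cite[Theorem 1]{B} are limits of solutions $\omega_\eps$ with small holes and entering vorticity $j/\mu$, whose velocities converge strongly. They also satisfy the definition. Indeed the weak limits $\rho$ of $\beta(\omega_\eps)$ and $\rho_2$ of $\beta(\omega_\eps)^2$ are transported, with source fluxes $\mu\beta(j/\mu)$ and $\mu\beta(j/\mu)^2$. The Cauchy--Schwarz inequality for the positive functional $J_+$ gives $J_+[\rho^2]\geq J_+[\rho]^2/\mu=J_+[\rho_2]$. So $\rho_2-\rho^2\geq0$ has non-positive fluxes and zero initial value, and it vanishes. Hence $\omega_\eps$ converges strongly and the definition passes to the limit.
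\end{remark}

\subsection{Main results}

From now on (H1) and (H2) hold and $(\omega,\calC)$ is any weak solution.

\begin{theorem}\label{th:wash}
Let $T=|\calF|/m$. There is a function $\eps(t)$, tending to $0$ as $t\to\infty$, with the following property. If $0\leq\rho\leq1$ is transported on $[t,t+T]$ and $J_i[\rho]=0$ for all $i\in I^+$, then
\[
\int_\calF\rho(t+T,x)\,dx\leq\eps(t).
\]
\end{theorem}

Thus all but a vanishing part of the fluid present at time $t$ has left by time $t+T$. For one source and one sink with constant flux $\mu$ we get $T=|\calF|/\mu$. This is the least possible time, since the fluid leaves at rate $\mu$.

\begin{corollary}\label{cor:unif}
Let the data be steady and $\omega^+\equiv a\neq0$. Then $\omega(t)\to a$ in $L^p(\calF)$, and the limits $c_i=\lim_{t\to\infty}(\calC_i(t)+a\mu_it)$ exist. Consequently $\|v(t)-V(t)\|_{L^q}\to0$ for $q<2$, where
\begin{equation}\label{Vunif}
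V(t)=v_g+\calK[a]+\sum_{i=1}^N(c_i-a\mu_it)\nabla^\perp\psi_i
\end{equation}
is an exact solution with constant vorticity.
\end{corollary}

For general $\omega^+$ the limit is described by the streamlines of a harmonic flow.

\begin{lemma}\label{lem:cells}
Let $\xi=(\xi_0,\dots,\xi_N)\neq0$ satisfy $\sum_i\xi_i=0$ and $\xi_i=0$ on walls, and let $\psi=\sum_i\xi_i\psi_i$. Let $\calZ$ consist of the critical values of $\psi$ in $\calF$ and of its finite values on the sets $\partial\calS^i$. Then $\calF\setminus\psi^{-1}(\calZ)$ has full measure and finitely many components, which we call \emph{cells}. Each cell is an annulus foliated by closed streamlines of $\nabla^\perp\psi$, whose period is a smooth strictly convex function of the value of $\psi$. Each of these streamlines has a source or a sink on both of its sides.
\end{lemma}

By (H1), the sum of the $\mu_i$ is at least $m$ on exactly one side of a streamline. We call this side \emph{upstream} and the other \emph{downstream}. All streamlines of a cell $e$ have the same set $U_e$ of upstream indices, and we put $\mu_e=\sum_{i\in U_e}\mu_i\geq m$.

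\begin{theorem}\label{th:profile}
Assume that there is one sink, and denote its index by $-$. For bounded continuous $\beta$ define $\bar\beta(t,x)$ as follows, in either of two cases.
\begin{itemize}
\item[(a)] There is one source, with index $+$, and the data may depend on time. Let $\psi=\psi_+-\psi_-$, and let $\Theta(x)$ be the area of the part of $\calF$ upstream of the streamline through $x$. For $t\geq|\calF|/m$ set
\[
\bar\beta(t,x)=\langle\beta\rangle_+(t_*),\qquad\text{where }t_*=t_*(t,x)\text{ solves}\quad\int_{t_*}^t\mu_+=\Theta(x).
\]
\item[(b)] The data are steady, with any number of sources. Let $\psi=\sum_{i\in I^+}j_i(\psi_i-\psi_-)$, and on each cell $e$ set
\[
\bar\beta=\frac1{\mu_e}\sum_{i\in U_e\cap I^+}\mu_i\langle\beta\rangle_i .
\]
\end{itemize}
Let $\bar\omega$ be the function obtained for $\beta=[\,\cdot\,]_K$. Let $V(t)$ be the velocity with vorticity $\bar\omega(t)$ and with the same circulations $\calC_i(t)$ as $v(t)$ for all $i\in I^+\cup I^0$. Then, for every $h\in L^1(\calF)$ and $q<2$,
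\begin{equation}\label{conv}
\lim_{t\to\infty}\int_t^{t+1}\left(\Big|\int_\calF\big(\beta(\omega(s))-\bar\beta(s)\big)h\Big|+\|v(s)-V(s)\|_{L^q}\right)ds=0 .
\end{equation}
One may take $q=2$ if the sink is not a point. In case (a), if $\omega^+$ is a uniformly continuous function of $t$ alone, then
\begin{equation}\label{strong}
\lim_{t\to\infty}\big(\|\omega(t)-\bar\omega(t)\|_{L^p}+\|v(t)-V(t)\|_{L^q}\big)=0.
\end{equation}
\end{theorem}

The field $V$ is determined by the boundary data and by $N$ initial circulations. In case (b) the vorticity $\bar\omega$ is piecewise constant, even when all the data are smooth. For the source and sink points of \cite{B}, formula \eqref{strong} says that $\omega(t)$ approaches $(j/\mu)(t_*(t,\cdot))$. We also obtain, for every solution, the loss of compactness which \v{S}ver\'ak conjectured for generic solutions in closed domains.

\begin{corollary}\label{cor:noncomp}
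For steady data with one source and one sink, the orbit $\{\omega(t)\}_{t\geq0}$ is relatively compact in $L^1(\calF)$ if and only if $\omega^+$ is constant almost everywhere for the flux measure on the source.
\end{corollary}

If $\omega^{in}$ is bounded, then $\omega$ is bounded by Lemma \ref{lem:bounds} below, and $v$ is locally log-Lipschitz in $\calF$. Trajectories are then unique, and preserve area, as long as they stay in $\calF$. We call a particle \emph{old} if it has been in $\calF$ since time $0$, and we denote by $E_t$ the set occupied by the old particles at time $t$.

\begin{theorem}\label{th:gauss}
Let $N=2$, let $\partial\Omega$ be a wall, and let $\calS^1$ be a source and $\calS^2$ a sink, each a hole or a point. Let the data be steady, $\omega^+\equiv a\neq0$, and $\omega^{in}\in L^\infty(\calF)$. Let $V$ be given by \eqref{Vunif} and $q<2$. Then there are $c,C>0$ such that
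\begin{equation}\label{gauss}
|E_t|+\|\omega(t)-a\|_{L^1}+\|v(t)-V(t)\|_{L^q}\leq C\exp(-ct^2)\qquad\text{for all }t\geq0 .
\end{equation}
If $|\omega^{in}-a|$ is bounded away from zero near some point of $\partial\Omega$, then there is $c'>0$ such that $\|\omega(t)\|_{C^{0,\alpha}}\geq\exp(c'\alpha t^2)$ for each $\alpha\in(0,1]$ and all large $t$.
\end{theorem}

\begin{remark}\normalfont
The power $t^2$ in the bound on $|E_t|$ is optimal. For the solution $\omega\equiv a$, the velocity is tangent to $\partial\Omega$ and has Lipschitz constant $O(1+t)$ near it. By Gr\"onwall's lemma $|E_t|\geq c\exp(-Ct^2)$.

Assumption (H2) cannot be dropped. Let $\Omega$ be convex, and let the source and the sink be two discs centred on the first axis. Take $v=(U(x_2),0)$ in a thin strip joining them, where $U\geq0$ is a smooth bump, and $v=0$ elsewhere. This is a smooth steady solution with $j=-\int UU'=0$, and the fluid outside the strip never moves. If we add any non-zero constant to $\omega^+$, all this fluid is washed out.
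\end{remark}

\section{Averaging along the streamlines}

\subsection{Uniform bounds}

Let $\beta\geq0$ be bounded and continuous and vanish on the range of $\omega^+$. Then \eqref{weak} with $\zeta=1$ gives
\begin{equation}\label{balance}
\int_\calF\beta(\omega(t))+\sum_{i\in I^-}\int_0^t\big|J_i[\beta(\omega)]\big|=\int_\calF\beta(\omega^{in}).
\end{equation}

\begin{lemma}\label{lem:bounds}
For $k\geq K$ and $t,s\geq0$,
\begin{equation}\label{tails}
\|\omega(t)-[\omega(t)]_k\|_{L^p}\leq\|\omega^{in}-[\omega^{in}]_k\|_{L^p},\qquad|\calC(t)-\calC(s)|\leq C(1+|t-s|).
\end{equation}
Moreover $|\calC(t)|\to\infty$.
\end{lemma}

\begin{proof}
For the first bound use \eqref{balance} with $\beta(s)=\min((|s|-k)_+^p,l)$ and let $l\to\infty$. For the second, write
\[
\big|J_i[[\omega]_k]\big|\leq K|\mu_i|+\big|J_i\big[\,|[\omega]_k-[\omega]_K|\,\big]\big| .
\]
The last term vanishes on sources and walls. On sinks its integral over $\bbR^+$ is at most $\|\omega^{in}\|_{L^1}$, by \eqref{balance}. The last claim follows from (H2), because $\sum_{i=0}^N\calC_i=-\int\omega$ is bounded.
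\end{proof}

\subsection{Streamlines of harmonic flows}

\begin{proof}[Proof of Lemma \ref{lem:cells}]
The function $\psi$ is harmonic and not constant, so its critical points are isolated. They do not accumulate at a point $x_i$, where $\psi$ is smooth or has a logarithmic pole. They do not accumulate at a boundary curve either, as one sees by a conformal map and Schwarz reflection. So $\calZ$ is finite, and $\psi^{-1}(\calZ)$ is a null set. Over each component of $\bbR\setminus\calZ$ the map $\psi$ is a proper submersion. The preimage of this interval is therefore a finite union of annuli foliated by level circles.

On a cell, the number $\gamma=\oint|\nabla\psi|\,dl>0$ does not depend on the streamline. Up to sign it is the sum of the $\xi_i$ on either side. Each side thus contains an index with $\xi_i\neq0$, which is a source or a sink.

Let $\psi^*$ be the harmonic conjugate of $\psi$ on the cell; it is defined modulo $\gamma$. The function $z=\exp(2\pi(\psi+\mathrm{i}\psi^*)/\gamma)$ maps the cell conformally onto a circular annulus. Write its inverse as $x=\sum_{k\in\mathbb{Z}}b_kz^k$. By Parseval's identity the period of the streamline $\{\psi=h\}$ is
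\[
\calT(h)=\oint\frac{dl}{|\nabla\psi|}=\int_0^\gamma\frac{d\psi^*}{|\nabla\psi|^2}=\frac{4\pi^2}{\gamma}\sum_{k\neq0}k^2|b_k|^2\exp(4\pi kh/\gamma).
\]
Some $b_k$ with $k\neq0$ is non-zero, so $\calT''>0$.
\end{proof}

Let $\calE$ be the set of cells. For $e\in\calE$ and $x\in\bbR^2$ define
\[
A_e(x)=\big|\{z\in e:\ x\text{ is downstream of the streamline through }z\}\big| .
\]
Then $A_e=0$ upstream of $e$ and $A_e=|e|$ downstream of $e$. On $e$ it is a smooth function of $\psi$ with derivative $\pm\calT$. It is constant on every other cell and on every $\calS^i$. We write $A=(A_e)_{e\in\calE}$.

Let $\Pi h$ be the time average of $h$ over each streamline. On a streamline $\Gamma\subset e$,
\begin{equation}\label{Pi}
\Pi h=\oint_\Gamma h\,\frac{dl}{|\nabla A_e|}.
\end{equation}
The operator $\Pi$ is a contraction of $L^1(\calF)$ and an orthogonal projection of $L^2(\calF)$, and it preserves $C_c^\infty(e)$.

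\subsection{Damping of the oscillations along the streamlines}\label{sec:damp}

Fix $T>0$ and a sequence $t_n\to\infty$. Set
\[
\lambda_n=|\calC(t_n)|\to\infty,\qquad\psi^n=\lambda_n^{-1}\sum_i\calC_i(t_n)\psi_i .
\]
After extraction, $\calC_i(t_n)/\lambda_n\to\xi_i$ for $0\leq i\leq N$, and $\xi$ satisfies the assumptions of Lemma \ref{lem:cells}. Then $\psi^n\to\psi=\sum\xi_i\psi_i$ in $C^\infty_{loc}(\calF)$. The cells, $A$ and $\Pi$ refer to this $\psi$. By Lemma \ref{lem:bounds},
\begin{equation}\label{split}
v_n(s):=v(t_n+s)=\lambda_n\nabla^\perp\psi^n+w_n(s),\quad w_n\text{ bounded in }L^\infty(0,T;W^{1,p}_{loc}(\calF)).
\end{equation}
In the rest of this section $\rho_n$ is transported by $v_n$ on $[0,T]$, and $|\rho_n|\leq1$.

\begin{lemma}\label{lem:damp}
For every relatively compact set $\mathcal H\subset L^1(\calF)$,
\[
\lim_{n\to\infty}\int_0^T\sup_{h\in\mathcal H}\Big|\int_\calF\rho_n(s)\,(h-\Pi h)\Big|\,ds=0 .
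\]
\end{lemma}

\begin{proof}
By compactness and density it is enough to treat one function $h\in C_c^\infty(e)$ with $\Pi h=0$. Let $h_r$ solve $\partial_rh_r+\nabla^\perp\psi\cdot\nabla h_r=0$ with $h_0=h$. These functions are supported in a fixed compact subset of $e$. Denote by $(\cdot,\cdot)$ the product of $L^2(\calF)$.

In action-angle coordinates $(A_e,\theta)\in(0,|e|)\times\bbR/\mathbb{Z}$ the flow of $\nabla^\perp\psi$ is $\theta\mapsto\theta+r/\calT$. A Fourier expansion in $\theta$ gives
\[
(h_r,h)=\sum_{k\neq0}\int_0^{|e|}|\hat h_k|^2\exp(-2\pi\mathrm{i}kr/\calT)\,dA_e .
\]
The function $1/\calT$ has at most one critical point. By the Riemann--Lebesgue lemma, $(h_r,h)\to0$ as $|r|\to\infty$.

Fix $L>0$. For $0\leq r\leq L$ and $0\leq s\leq T-L/\lambda_n$,
\[
\frac{d}{dr}\big(\rho_n(s+r/\lambda_n),h_r\big)=\int_\calF\rho_n\Big(\nabla^\perp(\psi^n-\psi)+\frac{w_n}{\lambda_n}\Big)\cdot\nabla h_r ,
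\]
which tends to zero uniformly. Hence $(\rho_n(s),h)=(\rho_n(s+r/\lambda_n),h_r)+o(1)$. We square, integrate in $s$ and average in $r$:
\[
\int_0^T(\rho_n(s),h)^2\,ds\leq\int_0^T\frac1L\int_0^L(\rho_n(s),h_r)^2\,dr\,ds+o(1).
\]
The inner average is the integral of $\rho_n\otimes\rho_n$ against the kernel $L^{-1}\int_0^Lh_r\otimes h_r\,dr$. By the Cauchy--Schwarz inequality in $L^2(\calF\times\calF)$ it is at most
\[
|\calF|\left(\frac1{L^2}\int_0^L\!\!\int_0^L(h_{r-r'},h)^2\,dr\,dr'\right)^{1/2}.
\]
This bound does not depend on $n$ and tends to zero as $L\to\infty$.
\end{proof}

\subsection{Passing to the limit in the weak formulation}

The supremum in Lemma \ref{lem:damp} is inside the time integral. This lets us handle the nonlinear term without any time regularity of $w_n$.

\begin{proposition}\label{prop:red}
Let $\Phi_n$ be bounded in $W^{1,\infty}(0,T;C_b^2(\bbR^\calE))$, and write $\partial_e$ for the derivative in the variable with index $e$. As $n\to\infty$,
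\begin{align}
\Big[\int_\calF\rho_n(s)\,\Phi_n(s,A)\Big]_{s=0}^{s=T}
={}&\sum_{e\in\calE}\int_0^T\!\!\int_e\rho_n\,\big(\partial_s\Phi_n+\mu_e(t_n+s)\,\partial_e\Phi_n\big)(s,A)\nonumber\\
&+\sum_{i=0}^N\int_0^TJ_i[\rho_n]\,\Phi_n\big(s,A(\calS^i)\big)\,ds+o(1).\label{reduced}
\end{align}
\end{proposition}

\begin{proof}
For small $\delta>0$ choose smooth functions $\chi_e$ on $[0,|e|]$ which are constant near both ends, equal the identity on $[\delta,|e|-\delta]$, and satisfy $0\leq\chi_e'\leq1$. Put $A_e^\delta=\chi_e(A_e)$.

On $e$ we have $A^\delta_e=G_e(\psi)$, where $G_e'$ has compact support in the interval $\psi(e)$. Choose a compact annulus $e^*\subset e$, bounded by streamlines, whose interior contains the support of $\nabla A_e^\delta$. Define $A_e^{\delta,n}=G_e(\psi^n)$ on $e^*$ and $A_e^{\delta,n}=A_e^\delta$ elsewhere. For large $n$ this function is smooth. It tends to $A_e^\delta$ in $C^1$, and
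\[
\nabla^\perp\psi^n\cdot\nabla A_e^{\delta,n}=0 .
\]

Apply \eqref{weak} with $\zeta=\Phi_n(s,A^{\delta,n})$. The term of size $\lambda_n$ in \eqref{split} drops out. In the other terms we may replace $A^{\delta,n}$ by $A^\delta$, with an error $o(1)$. The convective term becomes
\[
\sum_e\int_0^T\!\!\int_e\rho_n\,h_{e,n}(s),\qquad h_{e,n}(s)=\partial_e\Phi_n(s,A^\delta)\,\chi_e'(A_e)\,w_n(s)\cdot\nabla A_e .
\]
The functions $h_{e,n}(s)$ are supported in $e^*$ and bounded in $W^{1,p}$. They therefore lie in a compact subset of $L^1(\calF)$. By Lemma \ref{lem:damp} we may replace them by $\Pi h_{e,n}(s)$, with an error $o(1)$.

The first two factors of $h_{e,n}$ are constant on streamlines. By \eqref{Pi}, $\Pi(w_n\cdot\nabla A_e)$ is the downstream flux of $w_n$ through the streamline. The field $\nabla^\perp\psi^n$ has no flux through closed curves, so this is the flux of $v_n$, namely $\mu_e(t_n+s)$.

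We have obtained \eqref{reduced} with $A^\delta$ in place of $A$, and with a factor $\chi_e'(A_e)$ in front of $\partial_e\Phi_n$. Now $|A_e^\delta-A_e|\leq\delta$ and $\int_e|\chi_e'(A_e)-1|\leq2\delta$. So these two changes affect each term by $O(\delta)$, uniformly in $n$. We let $n\to\infty$ and then $\delta\to0$.
\end{proof}

\section{Proof of Theorem \ref{th:wash} and Theorem \ref{th:profile}}

\subsection{Washing out}

\begin{proof}[Proof of Theorem \ref{th:wash}]
Suppose that the statement fails. Then there are $t_n\to\infty$ and functions $0\leq\rho_n\leq1$, transported by $v(t_n+\cdot)$ on $[0,T]$ with zero source fluxes, such that $\int\rho_n(T)\geq\eps_0>0$. Extract a subsequence as in Section \ref{sec:damp}.

For $\eta>0$ choose a smooth non-increasing $f$ with $f=1$ on $(-\infty,-\eta]$ and $f=0$ on $[0,\infty)$. Apply Proposition \ref{prop:red} with
\[
\Phi(s,A)=f\Big(\sum_eA_e-ms\Big).
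\]
We have $\Phi(0,A(x))=0$ and $\partial_s\Phi+\mu_e\partial_e\Phi=(\mu_e-m)f'\leq0$. All the fluxes $J_i[\rho_n]$ are non-positive. Since $mT=|\calF|$,
\[
\limsup_{n\to\infty}\int_\calF\rho_n(T)\,f\Big(\sum_eA_e-|\calF|\Big)\leq0 .
\]
Thus $\eps_0\leq|\{x\in\calF:\sum_eA_e(x)>|\calF|-\eta\}|$. But $\sum_eA_e<|\calF|$ on every cell, so this measure tends to zero with $\eta$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:unif}]
Theorem \ref{th:wash} applies to $\rho=\min(|\omega-a|,1)$. So $\omega(t)\to a$ in measure, and in $L^p$ by \eqref{tails}. For a sink and $k\geq|a|$, identity \eqref{balance} gives
\[
\int_t^\infty\big|J_i[[\omega]_k]-a\mu_i\big|\leq\int_t^\infty\big|J_i\big[\,|[\omega]_k-a|\,\big]\big|\leq\|\omega(t)-a\|_{L^1}.
\]
Hence $\calC_i(t)+a\mu_it$ converges. On sources and walls this quantity is constant. We conclude from \eqref{vel}, because $\nabla\psi_i\in L^q$ for $q<2$.
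\end{proof}

\subsection{Identification of the limit}

\begin{proof}[Proof of Theorem \ref{th:profile}]
Let $T=|\calF|/m$ and assume $|\beta|\leq1$. In both cases, every limit of the functions $\psi^n$ of Section \ref{sec:damp} is a non-zero multiple of the function $\psi$ in the statement. The cells are therefore those of $\psi$.

Since there is one sink, the downstream side of a streamline is the side which contains it. The Jordan curve theorem then gives the following nesting property: if a streamline $\Gamma'$ is upstream of $\Gamma$, so is the whole upstream side of $\Gamma'$.

We first prove that
\begin{equation}\label{zonal}
\lim_{t\to\infty}\int_\calF\big(\beta(\omega(t))-\bar\beta(t)\big)h=0\qquad\text{for all }h\in L^1(\calF)\text{ with }\Pi h=h .
\end{equation}
It is enough to do this for a set of $h$ with dense span, and along a subsequence of an arbitrary sequence $t_n+T\to\infty$. We apply Proposition \ref{prop:red} to $\rho_n(s)=\beta(\omega(t_n+s))$.

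\paragraph{Case (a).} Every streamline separates the source from the sink. So $\mu_e=\mu_+$, and the cells are totally ordered. It follows that $\Theta=\sum_eA_e$, and that $\Theta$ sends Lebesgue measure on $\calF$ to Lebesgue measure on $(0,|\calF|)$. For $f\in C_c^\infty(0,|\calF|)$ take
\[
\Phi_n(s,A)=f\Big(\sum_eA_e+\int_{t_n+s}^{t_n+T}\mu_+\Big).
\]
This function vanishes at $s=0$ and on the sink, and the integrals over the cells in \eqref{reduced} vanish. Therefore
\begin{align*}
\int_\calF\rho_n(T)f(\Theta)&=\int_{t_n}^{t_n+T}\mu_+(t)\,\langle\beta\rangle_+(t)\,f\Big(\int_t^{t_n+T}\mu_+\Big)dt+o(1)\\
&=\int_\calF\bar\beta(t_n+T)\,f(\Theta)+o(1).
\end{align*}

\paragraph{Case (b).} Introduce the travel time to the sink,
\[
H=\sum_{e'\in\calE}\frac{|e'|-A_{e'}}{\mu_{e'}}\in[0,T].
\]
Fix a cell $e$. On $e$ we have $H=H_e+(|e|-A_e)/\mu_e$, with a constant $H_e\geq0$. By the nesting property, $H\geq H_e+|e|/\mu_e$ upstream of $e$.

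Let $\eta>0$ be small and $f\in C_c^\infty(H_e+\eta,H_e+|e|/\mu_e)$. Choose a smooth $\chi$ which equals $1$ on $(-\infty,|e|-\eta\mu_e]$ and $0$ on $[|e|,\infty)$. Take
\[
\Phi(s,A)=\chi(A_e)\,f(H-T+s).
\]
Then $\Phi=0$ at $s=0$, and $\Phi=\one_ef(H)$ at $s=T$. On the part of $e$ where $\chi(A_e)\neq1$ we have $f(H-T+s)=0$. Hence $\partial_s\Phi+\mu_{e'}\partial_{e'}\Phi=0$ on each cell $e'$. Finally, $\int_0^T\Phi(s,A(\calS^i))\,ds$ equals $\int_\bbR f$ if $i\in U_e$, and $\Phi(s,A(\calS^i))=0$ otherwise. Since $\int_ef(H)=\mu_e\int_\bbR f$, identity \eqref{reduced} gives
\[
\int_e\rho_n(T)f(H)\longrightarrow\sum_{i\in U_e\cap I^+}\mu_i\langle\beta\rangle_i\int_\bbR f=\int_e\bar\beta\,f(H).
\]
This completes the proof of \eqref{zonal}.

\paragraph{Convergence of the vorticity and of the velocity.} The function $\bar\beta$ is constant on streamlines. So for $h\in L^1(\calF)$,
\[
\int_\calF(\beta(\omega)-\bar\beta)h=\int_\calF(\beta(\omega)-\bar\beta)\,\Pi h+\int_\calF\beta(\omega)(h-\Pi h).
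\]
By \eqref{zonal} and Lemma \ref{lem:damp}, the first term in \eqref{conv} has limit zero. By \eqref{tails} the same holds with $\omega-\bar\omega$ in place of $\beta(\omega)-\bar\beta$, for bounded $h$. Next,
\begin{equation}\label{diff}
v-V=\calK[\omega-\bar\omega]-\Big(\int_\calF(\omega-\bar\omega)\Big)\nabla^\perp\psi_- .
\end{equation}
The operator $\calK:L^p\to L^2$ is compact. So for each $\eps>0$ there are finitely many bounded functions $h_l$ such that $\|\calK[f]\|_{L^2}\leq\eps\|f\|_{L^p}+\sum_l|\int fh_l|$ for all $f\in L^p$. This proves \eqref{conv}. If the sink is not a point then $\nabla\psi_-$ is bounded, and $q=2$ is allowed.

Suppose now that we are in case (a) and that $\omega^+=\omega^+(t)$ is uniformly continuous. Then $\bar\beta=\beta(\bar\omega)$. The functions $\bar\omega(t)$ are bounded and equicontinuous as functions of $\Theta$, so they form a relatively compact subset of $L^1$. The limit \eqref{zonal} is uniform on such sets. For $k\geq K$ we obtain
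\[
\int_\calF([\omega]_k-\bar\omega)^2=\int_\calF([\omega]_k^2-\bar\omega^2)-2\int_\calF([\omega]_k-\bar\omega)\,\bar\omega\longrightarrow0 .
\]
Together with \eqref{tails} and \eqref{diff} this gives \eqref{strong}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:noncomp}]
If $\omega^+$ is constant, the orbit is continuous and converges, by Corollary \ref{cor:unif}. Conversely, assume that it is relatively compact. Here $\bar\omega=j_+/\mu_+$ is a constant; let $\beta=\min(|\cdot-\bar\omega|,1)$. By \eqref{conv} and \eqref{tails} there are $s_n\to\infty$ such that $\omega(s_n)\to\bar\omega$ weakly, hence strongly, in $L^1$. By \eqref{zonal} with $h=1$ we get $|\calF|\langle\beta\rangle_+=\lim\int\beta(\omega(s_n))=0$. So $\omega^+=\bar\omega$ almost everywhere for the flux measure.
\end{proof}

\section{Proof of Theorem \ref{th:gauss}}

The proof has four steps. We decompose the velocity, and then use a Lyapunov function to show that old particles can only survive near two stagnation points. Near these points the velocity is not known to be Lipschitz. In the third step we show that the old fluid is too thin for its own strain to compete with the strain of the background. The last step combines these facts.

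After a reflection of the plane we may assume $a<0$. We write $\mu=\mu_1$ and
\[
\lambda(t)=\calC_1(t)=\calC_1(0)+\mu|a|t,\qquad\psi=\psi_1-\psi_2 .
\]

\subsection{Decomposition of the velocity field}

The function $\one_{E_t}$ is transported. Let $\zeta\geq0$ be a test function independent of time. Integrating along the old trajectories, up to their exit times, we find
\[
\int_{E_{t_1}}\zeta-\int_{E_{t_0}}\zeta\leq\int_{t_0}^{t_1}\!\!\int_{E_t}v\cdot\nabla\zeta .
\]
So all the fluxes of $\one_{E_t}$ are non-positive. By Lemma \ref{lem:flux} its source flux is zero, and Theorem \ref{th:wash} gives $|E_t|\to0$.

By \eqref{balance}, $|\omega-a|\leq K_1:=\|\omega^{in}-a\|_\infty$. The function $|\omega-a|(1-\one_{E_t})$ is transported, vanishes at $t=0$, and lies between $0$ and $|\omega-a|$. Its source flux is therefore zero, and its integral cannot increase. Hence
\begin{equation}\label{supp}
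|\omega(t)-a|\leq K_1\one_{E_t}.
\end{equation}

If the sink is a point, let $\Xi$ be smooth with $\Xi(h)=0$ for $h\leq1$ and $\Xi(h)=h$ for $h\geq2$. Otherwise let $\Xi=0$. In both cases $\tilde\psi=\psi_2+\Xi(\psi)$ is smooth on the closure of $\hF$. Put $\kappa(t)=-\calC_0-\int\omega(t)$ and $\kappa_\infty=-\calC_0-a|\calF|$, so that $\calC_2=\kappa-\lambda$.

The field $v_g-\mu\nabla\psi+\calK[a]+\kappa_\infty\nabla^\perp\tilde\psi$ is smooth on the closure of $\hF$. It is divergence free and has zero flux through each boundary curve, so it equals $\nabla^\perp\phi$ for a smooth function $\phi$. Then \eqref{vel} becomes
\begin{gather}
v=\big(\lambda-\kappa\,\Xi'(\psi)\big)\nabla^\perp\psi+\mu\nabla\psi+\nabla^\perp\phi+u,\label{dec}\\
u=\calK[\omega-a]-\Big(\int_\calF(\omega-a)\Big)\nabla^\perp\tilde\psi .\nonumber
\end{gather}
The Dirichlet Green function of the smooth domain $\hF$ satisfies the classical bounds $|\nabla_x^kG(x,z)|\leq C|x-z|^{-k}$, $k=1,2$. They imply that, if $|f|\leq\one_Y$ and $r=|x-x'|$,
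\begin{equation}\label{kernel}
\|\calK[f]\|_\infty\leq C|Y|^{1/2},\qquad
|\calK[f](x)-\calK[f](x')|\leq Cr\Big(1+\int_{Y\setminus B(x,r)}\frac{dz}{|x-z|^2}\Big).
\end{equation}
In particular $\|u(t)\|_\infty\leq C|E_t|^{1/2}\to0$.

\begin{lemma}\label{lem:stag}
The function $\psi$ has exactly two critical points $P,Q$ in the closure of $\hF$. They lie on $\partial\Omega$, they are non-degenerate, and $\phi(P)\neq\phi(Q)$.
\end{lemma}

\begin{proof}
The holomorphic differential $(\partial_1\psi-\mathrm{i}\partial_2\psi)\,dz$ is imaginary along the boundary curves. It thus extends by reflection to a meromorphic differential on the Schottky double of $\hF$. If $k$ of the sets $\calS^1,\calS^2$ are holes, the double has genus $k$ and there are $2(2-k)$ simple poles. The number of zeros, with multiplicity, is therefore $2k-2+2(2-k)=2$.

The function $\partial_n\psi$ has zero mean on $\partial\Omega$, so it vanishes at two points $P,Q$ at least. These must be all the zeros, and they are simple. Finally, on $\partial\Omega$ we have $\nabla^\perp\phi\cdot n=-\mu\partial_n\psi$. So $\phi$ is strictly monotone on each arc from $P$ to $Q$.
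\end{proof}

We label the points so that $\phi(P)<\phi(Q)$. At $Z\in\{P,Q\}$ the matrix $D\nabla^\perp\psi$ is symmetric, trace free and non-zero. In suitable orthonormal coordinates $y$ centred at $Z$,
\begin{equation}\label{saddle}
\nabla^\perp\psi=\sigma_Z\,(y_1,-y_2)+O(|y|^2),\qquad\sigma_Z>0 .
\end{equation}
Since $\psi=0$ on $\partial\Omega$, we also have on all of $\calF$
\begin{equation}\label{grad}
|\nabla\psi|\geq c\,\dist(\cdot,\{P,Q\}),\qquad|\psi|\leq C|\nabla\psi| .
\end{equation}

\subsection{A Lyapunov function for the trajectories}

We work on the time interval $[\tau,4\tau]$ with $\tau$ large, so that $c\tau\leq\lambda\leq C\tau$. The constants $c,C$ depend neither on $\tau$ nor on the parameter $R$ below. We fix $R$ large first, and then take $\tau$ large. Define the boxes
\[
\calB_Z=\{x\in\calF:\ |y_1|\leq2R/\tau,\ |y_2|\leq2R/\tau\},\qquad Z\in\{P,Q\}.
\]
For $|y|\leq\tau^{-1/2}$, formulas \eqref{dec} and \eqref{saddle} give $|v-\lambda\sigma_Z(y_1,-y_2)|\leq C$. If $R$ is large, trajectories in this ball therefore satisfy
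\begin{equation}\label{inout}
\frac{d}{dt}|y_1|\geq1\ \text{ if }|y_1|\geq R/\tau,\qquad
\frac{d}{dt}|y_2|\leq-1\ \text{ if }|y_2|\geq R/\tau .
\end{equation}

\begin{lemma}\label{lem:itin}
For $R$ large and $\tau$ large, every trajectory $X$ in $\calF$ defined on a subinterval of $[\tau,4\tau]$ has the following properties.
\begin{itemize}
\item[(i)] It meets $\calB_P\cup\calB_Q$ in every time interval of length $\tau/2$ on which it is defined.
\item[(ii)] The set of times at which it lies in a given box is an interval.
\item[(iii)] It never visits $\calB_P$ after $\calB_Q$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $\nabla^\perp\psi\cdot\nabla\phi+\nabla^\perp\phi\cdot\nabla\psi=0$, formulas \eqref{dec} and \eqref{grad} give, along $X$,
\begin{align*}
\frac{d}{dt}(\lambda\psi+\phi)
&=\lambda'\psi+\mu\lambda|\nabla\psi|^2+\big(\mu\nabla\psi-\kappa\,\Xi'(\psi)\nabla^\perp\psi\big)\cdot\nabla\phi+u\cdot\nabla(\lambda\psi+\phi)\\
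&\geq\mu\lambda|\nabla\psi|^2-\big(C+\lambda\|u\|_\infty\big)|\nabla\psi|-C .
\end{align*}
Let $b$ be a Lipschitz function on $\bbR^2$ which equals $|y_1|-|y_2|$ in small fixed balls around $P$ and $Q$ and vanishes near $\calS^1\cup\calS^2$. In these balls $\frac d{dt}b(X)\geq c\lambda|\nabla\psi|-C$, by \eqref{saddle}. Outside them $|\frac d{dt}b(X)|\leq C\lambda$ and $|\nabla\psi|\geq c$. So for almost every $t$,
\[
\frac{d}{dt}b(X)\geq c\lambda|\nabla\psi|-C_*\lambda|\nabla\psi|^2-C .
\]
Set $L=\lambda\psi+\phi+\frac{\mu}{2C_*}b$. Because $\|u(t)\|_\infty\to0$, for large $\tau$ we obtain
\[
\frac{dL}{dt}\geq c\tau\big(|\nabla\psi|+|\nabla\psi|^2\big)-C .
\]
Outside the boxes $\tau|\nabla\psi|\geq cR$. Hence, if $R$ is large,
\[
\frac{dL}{dt}\geq c\big(1+\tau|\nabla\psi|+\tau|\nabla\psi|^2\big)\qquad\text{outside }\calB_P\cup\calB_Q .
\]
Both $|v|$ and $|L|$ are at most $C(1+\tau|\nabla\psi|)$. Outside the boxes we thus have
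\begin{equation}\label{lyap}
\frac{dL}{dt}\geq c\Big(1+\frac{L^2}\tau\Big),\qquad\frac{dL}{dt}\geq c\,|X'| .
\end{equation}
The first inequality gives $\frac d{dt}\arctan(L/\sqrt\tau)\geq c/\sqrt\tau$. It can therefore hold only for a time $C\sqrt\tau$, which proves (i).

Consider an excursion which starts in $\calB_Z$, ends in $\calB_{Z'}$, and avoids both boxes in between. In $\calB_Z$ we have $|L-\phi(Z)|\leq C_R/\tau$. By the second inequality of \eqref{lyap}, the length of the path is at most
\[
C\big(\phi(Z')-\phi(Z)\big)+C_R/\tau .
\]
For $Z=Q$ and $Z'=P$ this number is negative, which is impossible. For $Z=Z'$ the path stays in the ball $|y|\leq\tau^{-1/2}$. There, by \eqref{inout}, it can leave the box only through $|y_1|=2R/\tau$, and it cannot return. So every excursion goes from $\calB_P$ to $\calB_Q$. This proves (ii) and (iii).
\end{proof}

\subsection{The fluid near a stagnation point}

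\begin{lemma}\label{lem:thin}
There is $c_1>0$ such that the following holds for large $\tau$. Let $Z\in\{P,Q\}$, $t_0\in[\tau,3\tau]$ and $\eta\geq0$. Let $M_s$ be the set of positions at time $s$ of the particles which stay in $\calB_Z$ during $[t_0,s]$. Assume that
\[
|(E_s\cap\calB_Z)\setminus M_s|\leq\eta^2\qquad\text{for }t_0\leq s\leq4\tau .
\]
Then $|M_s|\leq\exp(-c_1\tau(s-t_0-2))+\eta$ for $t_0+2\leq s\leq4\tau$.
\end{lemma}

\begin{proof}
Choose $c_1$ such that $\lambda\sigma_Z\geq2c_1\tau$ on $[\tau,4\tau]$ for both points. We identify points with their coordinates $y$. Put $\ell=\tau^{-4}$ and
\begin{gather*}
\vartheta(y)=\exp\big(-(|y_1|-R/\tau)_+/\ell\big),\qquad
W(y,y')=\big(|y_2-y_2'|-|y_1-y_1'|\big)\vartheta(y),\\
D(s)=\exp(-c_1\tau(s-t_0-1))+\eta .
\end{gather*}
By \eqref{inout}, $\vartheta$ does not increase along trajectories in the box, and $|y_2|\leq R/\tau$ on $M_s$ for $s\geq t_0+1$. We claim that
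\begin{equation}\label{cone}
W\leq D(s)\quad\text{on }M_s\times M_s,\qquad t_0+1\leq s\leq4\tau .
\end{equation}
This holds at $s=t_0+1$, because $W\leq\vartheta\leq1$ in the box.

Along pairs of trajectories in the box, $W$ is Lipschitz in time, with a constant independent of the pair. Also $D\geq\exp(-3c_1\tau^2)$. So there is a step $\eps_\tau>0$ such that, if \eqref{cone} holds up to a time $s_1$, the weaker bound $W\leq2D$ holds up to $s_1+\eps_\tau$. It is therefore enough to prove the following: as long as $W\leq2D(s)$ on $M_s\times M_s$, the function $W-D$ along a pair has non-positive derivative at almost every time at which $W\geq D$.

Let $y,y'\in M_s$ with $W(y,y')\geq D(s)$, and let $r=|y-y'|$. Then
\[
\vartheta(y)\geq D(s),\qquad r\geq D(s)/\vartheta(y)\geq\eta .
\]
The first inequality gives $|y_1|\leq R/\tau+3c_1\tau^{-2}$. Hence $B(y,\ell)\cap\calF\subset\calB_Z$. On $B(y,\ell)$ we have $\vartheta\geq\vartheta(y)/3$. By the bound $W\leq2D$, two points of $M_s\cap B(y,\ell)$ with the same first coordinate are at distance at most $6D(s)/\vartheta(y)\leq6r$. Fubini's theorem gives
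\[
|M_s\cap B(y,\varrho)|\leq12\,r\varrho\qquad\text{for }\varrho\leq\ell .
\]
Summing over dyadic annuli between the radii $r$ and $\ell$, and estimating directly beyond $\ell$, we get
\[
\int_{Y\setminus B(y,r)}\frac{dz}{|y-z|^2}\leq C\log\tau,\qquad\text{where }Y=M_s\cup(\calF\setminus\calB_Z).
\]
By assumption $|E_s\setminus Y|\leq\eta^2$. Recalling \eqref{supp}, we apply the second estimate of \eqref{kernel} to $(\omega-a)\one_Y$ and the first to the rest of $\omega-a$. This gives
\[
|u(y)-u(y')|\leq Cr\log\tau+C\eta\leq Cr\log\tau .
\]
The field $v-u-\lambda\sigma_Z(y_1,-y_2)$ has Lipschitz constant at most $C_R$ in the box. With $\Delta=y-y'$ we conclude that, for large $\tau$,
\begin{align*}
\frac{d}{ds}\big(|\Delta_2|-|\Delta_1|\big)
&\leq-\lambda\sigma_Z\big(|\Delta_1|+|\Delta_2|\big)+(C_R+C\log\tau)\,r\\
&\leq-c_1\tau\big(|\Delta_2|-|\Delta_1|\big).
\end{align*}
Since $W>0$ and $\vartheta$ does not increase, $\frac{d}{ds}W\leq-c_1\tau W\leq-c_1\tau D\leq D'$. This proves \eqref{cone}.

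Let now $s\geq t_0+2$. By \eqref{inout}, the particles of $M_s$ satisfy $|y_1|\leq R/\tau$ at time $s-1$, since otherwise they would leave the box before time $s$. At time $s-1$ they thus have $\vartheta=1$. By \eqref{cone}, each vertical section of the set which they occupy then has diameter at most $D(s-1)$. The flow preserves area, so $|M_s|\leq(2R/\tau)D(s-1)\leq D(s-1)$.
\end{proof}

\subsection{Final step of the proof of Theorem \ref{th:gauss}}

Consider an old particle which is in $\calB_P$ at a time $s\in[3\tau/2,4\tau]$. By Lemma \ref{lem:itin} it met a box during $[\tau,3\tau/2]$, this box was $\calB_P$, and it has stayed there since. So Lemma \ref{lem:thin} applies at $P$ with $t_0=3\tau/2$ and $\eta=0$:
\[
|E_{2\tau}\cap\calB_P|\leq\eta_\tau^2,\qquad\text{where }\eta_\tau^2:=\exp(-c_1\tau(\tau/2-2)).
\]

Next take $Z=Q$ and $t_0=5\tau/2$. A particle of $(E_s\cap\calB_Q)\setminus M_s$ does not meet $\calB_Q$ during $[2\tau,5\tau/2]$, by (ii). By (i) it meets $\calB_P$ during this interval, so it was in $\calB_P$ at time $2\tau$. Such particles occupy an area at most $\eta_\tau^2$. Lemma \ref{lem:thin} with $\eta=\eta_\tau$ gives
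\[
|E_{3\tau}\cap\calB_Q|\leq2\eta_\tau^2+\eta_\tau\leq3\eta_\tau .
\]

Finally, consider a particle of $E_{4\tau}$ which is not in $\calB_P$ at time $2\tau$. It never meets $\calB_P$ afterwards. So it meets $\calB_Q$ during both $[2\tau,3\tau]$ and $[3\tau,4\tau]$, and by (ii) it is in $\calB_Q$ at time $3\tau$. We conclude that $|E_{4\tau}|\leq4\eta_\tau$ for all large $\tau$. This is the Gaussian bound on $|E_t|$. The rest of \eqref{gauss} follows from \eqref{supp}, from \eqref{diff} with $\bar\omega=a$, and from \eqref{kernel}.

For the last assertion, suppose that $|\omega^{in}-a|\geq b_0>0$ near a point of $\partial\Omega$. The velocity is tangent to $\partial\Omega$ and log-Lipschitz near it. So for each $t$, the particles which start close enough to $\partial\Omega$ are still in $\calF$ at time $t$. The vorticity is constant along almost every trajectory, hence $|\omega(t)-a|\geq b_0$ on a set of positive measure. If $\omega(t)$ is continuous and $t$ is large, \eqref{supp} shows that every point of $\calF$ is within distance $C|E_t|^{1/2}$ of a point where $\omega(t)=a$. Therefore $\|\omega(t)\|_{C^{0,\alpha}}\geq cb_0|E_t|^{-\alpha/2}$, and the claim follows from \eqref{gauss}. \qed

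\appendix

\section{Proof of Lemma \ref{lem:flux}}\label{app}

Let $\chi$ be smooth and non-decreasing, with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. Put $d_i=\dist(\cdot,\calS^i)$ and $\chi_{i,r}=\chi(d_i/r)$. If $\calS^i$ is a point let $b_i=\mu_i/(2\pi d_i)$. Otherwise let $b_i=-g\circ\pi_i$, where $\pi_i$ is the nearest point projection on $\partial\calS^i$. The function
\[
k_{i,r}=r^{-1}\chi'(d_i/r)\,b_i
\]
is non-negative for sources, non-positive for sinks and zero for walls. Its integral tends to $\mu_i$ as $r\to0$, uniformly in time. We claim that
\begin{equation}\label{app:err}
v\cdot\nabla\chi_{i,r}-k_{i,r}=r^{-1}\chi'(d_i/r)\,(v\cdot\nabla d_i-b_i)\longrightarrow0\quad\text{in }L^\infty(t_0,t_1;L^1(\calF)).
\end{equation}
Near a curve, $v\cdot\nabla d_i-b_i$ is bounded in $W^{1,p}$ and has zero trace. By Hardy's inequality the norm in \eqref{app:err} is $O(r^{1-1/p})$. Near a point, $b_i$ cancels the radial singularity of $v_g$, and the point vortex is orthogonal to $\nabla d_i$. By the Sobolev embedding, $v\cdot\nabla d_i-b_i$ is then bounded in $L^s$ for some $s>2$, and the norm is $O(r^{1-2/s})$.

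Let $J_i[\rho]$ be a weak-star limit in $L^\infty(t_0,t_1)$ of $\int_\calF\rho\,k_{i,r}$, along a sequence $r\to0$. For $\zeta$ as in the lemma and small $r$, the function $\zeta-\sum_i\zeta_i(1-\chi_{i,r})$ is Lipschitz and has compact support in $\calF$. We use it as a test function in the transport equation and let $r\to0$. By \eqref{app:err} we obtain \eqref{weak}.

Taking $\zeta$ with $\zeta_k=\delta_{ik}$ shows that \eqref{weak} determines $J_i[\rho]$. This gives uniqueness and linearity. The other properties follow from those of $k_{i,r}$. \qed

\end{document}
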